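\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Exact nonlinear theory of double-$\Lambda$ electromagnetically induced transparency\\ and $\pi$ phase modulation without probe loss}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the steady-state Maxwell-Bloch equations of a symmetric double-$\Lambda$ electromagnetically induced transparency medium without the
weak-probe approximation. The solution holds for arbitrary intensities and phases of the four fields and for arbitrary one-photon detunings. It
includes spontaneous emission, saturation, and depletion of the control fields. We apply it to all-optical phase modulation. For equal probe and
signal intensities, no passive linear scheme can produce a $\pi$ modulation while transmitting more than 20\% of the probe both with and without
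the signal. The nonlinear medium transmits more than 40\% at an optical depth of 100, and it gives a $\pi$ modulation with no probe attenuation at
an optical depth below 800. Modulation without attenuation is possible for every signal-to-probe intensity ratio $r$, and we prove that the least
optical depth it requires is asymptotically $16\pi^2/r$ as $r\to0$.
\end{abstract}

\maketitle

\section{Introduction} \label{Sec:Introduction}

Shifting the phase of one light beam by means of another is a basic operation in optical information processing. Electromagnetically induced
transparency (EIT) is well suited to this task because it combines a resonant nonlinearity with weak absorption \cite{EIT2005}. In the EIT-based
Kerr scheme, however, all-optical phase modulation (APM) is accompanied by loss at any finite optical depth \cite{Schmidt96,Harris99}. Proposals to
offset such loss use an active Raman medium \cite{Deng07} or additional incoherent pumping \cite{Zhang14}.

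A closed-loop double-$\Lambda$ system offers another route, in which four-wave mixing (FWM) makes the response depend on the relative phase of
the fields \cite{Korsunsky99,Kang06,Artoni15}. Chen \emph{et al.}\ \cite{Chen14} solved this system to first order in the probe and signal fields.
For equal inputs and an optical depth of 100, they obtained a modulation of 2.62 rad, with a probe transmission of 68\% when the signal is present
and 1\% when it is absent. They left $\pi$ modulation with high transmission as an open problem, and the problem was restated with the few-photon
experiment of Ref.~\cite{Liu16}. The first-order theory has since been extended to spatially varying control fields and optimized for frequency
conversion \cite{Juo18,Stefanatos20}. Beyond first order, analytical results are known in particular regimes. The closest to ours are those of
Korsunsky and Kosachiov \cite{Korsunsky99}, who treated resonant or near-resonant excitation, and also one resonant $\Lambda$ system combined with a
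far-detuned one. Other all-order solutions of resonant wave mixing apply when spontaneous emission is negligible
\cite{Fleischhauer99,Korsunsky02}.

In this article, we solve the steady-state propagation problem for all intensities and one-photon detunings. The problem reduces to one linear
equation of Heun type and to quadratures, and the solution is elementary when the two $\Lambda$ systems lose light at equal rates. The solution of
Ref.~\cite{Chen14} is its weak-probe limit. We then settle the APM problem for continuous waves. For a signal-to-probe intensity ratio $r$, no
first-order scheme can keep the transmission of a $\pi$ modulator above $r/(r+4)$ in both states. In the full theory, the same four-level medium
gives a $\pi$ modulation with no probe attenuation in either state, for every $r>0$ and without an additional pump. We also determine the least
optical depth needed for a weak signal, including the sharp constant.

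\section{Theoretical model} \label{Sec:theory}

The atoms have ground states $|1\rangle$, $|2\rangle$ and excited states $|3\rangle$, $|4\rangle$. The probe ($\Omega_p$) and coupling ($\Omega_c$)
fields connect $|1\rangle$ and $|2\rangle$ to $|3\rangle$ with a common detuning $\Delta_3$. The signal ($\Omega_s$) and driving ($\Omega_d$) fields
connect them to $|4\rangle$ with a common detuning $\Delta_4$. The fields are copropagating, phase-matched plane waves. As in Ref.~\cite{Chen14},
the two excited states have the same width $\Gamma$, the probe and signal transitions have the same optical depth $\alpha$, and ground-state
dephasing is neglected. Beyond first order the other two transitions must also be specified. We take all four transitions to have equal strength,
and the decay to be radiative with equal branching to the two ground states.

We set $\Gamma=1$ and measure distance by the optical depth traversed, $x\in[0,\alpha]$. A prime denotes $d/dx$, and a superscript 0 denotes a value
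at $x=0$. We write the fields, the density matrix, and the detunings as
\begin{equation}
\Omega=\begin{pmatrix}\Omega_p&\Omega_c\\ \Omega_s&\Omega_d\end{pmatrix},\qquad
\rho=\begin{pmatrix}G&-iY^\dagger\\ iY&E\end{pmatrix},\qquad
h=\begin{pmatrix}2\Delta_3&0\\0&2\Delta_4\end{pmatrix},
\end{equation}
where $G$ and $E$ are the $2\times2$ ground- and excited-state blocks. The rows of $\Omega$ are labeled by $j=3,4$. With $n=\tr E$, the full
steady-state optical Bloch equations (OBEs) and the propagation equation are
\begin{align}
(1-ih)Y&=\Omega G-E\Omega, \label{Eq:OBEY}\\
\Omega^\dagger Y+Y^\dagger\Omega&=n\openone, \label{Eq:OBEG}\\
Y\Omega^\dagger+\Omega Y^\dagger&=2E-i[h,E], \label{Eq:OBEE}\\
\Omega'&=-Y/2, \label{Eq:MSE}
\end{align}
with $\tr G+n=1$. We make no further approximation in solving them.

Let $M=\Omega^\dagger\Omega$, and let $I_3=|\Omega_p|^2+|\Omega_c|^2$ and $I_4=|\Omega_s|^2+|\Omega_d|^2$. Equations
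(\ref{Eq:OBEG})--(\ref{Eq:MSE}) give the photon-balance relations (compare Ref.~\cite{Korsunsky99})
\begin{equation}
M'=-\frac n2\openone,\qquad I_3'=-\rho_{33},\qquad I_4'=-\rho_{44}. \label{Eq:balance}
\end{equation}
Hence the eigenvectors of $M$ are constant, and its eigenvalues $\lambda_+\ge\lambda_-$ decrease together:
\begin{equation}
\lambda_\pm=\lambda_\pm^0-\ell,\qquad \ell'=n/2,\qquad \ell^0=0 .
\end{equation}
The difference $S=\lambda_+-\lambda_-$ is conserved, and the total intensity is $I=\lambda_++\lambda_-=I^0-2\ell$.

If $\det\Omega=0$, the expectation value of Eq.~(\ref{Eq:OBEG}) in a null vector of $\Omega$ gives $n=0$. Positivity of $\rho$ then gives $Y=0$, so
the atoms are dark and the fields propagate unchanged. From now on we assume $\lambda_->0$ and $S>0$; the case $S=0$ follows by continuity.

We use the singular-value, or Morris-Shore \cite{Morris83}, decomposition $\Omega=U\Sigma V^\dagger$. Here $\Sigma={\rm diag}(\sigma_+,\sigma_-)$
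with $\sigma_\pm=\sqrt{\lambda_\pm}$, and the unitary matrix $V$ is independent of $x$. Define $\tilde Y=U^\dagger YV$,
$\tilde G=V^\dagger GV$, $\tilde E=U^\dagger EU$, and
\begin{equation}
y=\Delta_3+\Delta_4,\qquad k=\Delta_3-\Delta_4,\qquad \tau=\frac{I_3-I_4}{S},\qquad m=k\tau .
\end{equation}
The entries of $W=\Omega V=U\Sigma$ satisfy
\begin{equation}
|W_{3\pm}|^2=\lambda_\pm\frac{1\pm\tau}{2},\qquad |W_{4\pm}|^2=\lambda_\pm\frac{1\mp\tau}{2}, \label{Eq:moduli}
\end{equation}
and the detuning matrix becomes
\begin{equation}
\tilde h=U^\dagger hU=\begin{pmatrix}h_+&\kappa\\ \kappa&h_-\end{pmatrix},\qquad h_\pm=y\pm m,\qquad \kappa^2=k^2-m^2 .
\end{equation}
We have made $\kappa$ real at the point under consideration by multiplying the columns of $V$ by constant phases. This does not affect the
logarithmic derivatives of $W_{j\pm}$, which are the quantities we seek.

The general solution of Eq.~(\ref{Eq:OBEG}), and the general form of $\tilde E$, are
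\begin{equation}
\tilde Y=\begin{pmatrix}(n/2+iA)/\sigma_+&\sigma_-\zeta\\ -\sigma_+\zeta^*&(n/2+iB)/\sigma_-\end{pmatrix},\qquad
\tilde E=\begin{pmatrix}n/2+\delta&\varepsilon\\ \varepsilon^*&n/2-\delta\end{pmatrix}, \label{Eq:Ytilde}
\end{equation}
where $A$, $B$, $\delta$ are real and $\zeta=\zeta_r+i\zeta_i$. Equation (\ref{Eq:OBEE}) reduces to $\delta=\kappa\,{\rm Im}\,\varepsilon$ and
$(1-im)\varepsilon+i\kappa\delta=-S\zeta/2$. The solution is
\begin{equation}
S\varepsilon=-\mu\left[(1+im)\zeta+\kappa^2\zeta_r\right],\qquad \mu=\frac{S^2}{2(1+k^2)} . \label{Eq:eps}
\end{equation}
The constant $\mu$ describes saturation. Equation (\ref{Eq:OBEY}) now determines $\tilde G$:
\begin{align}
\tilde G_{++}&=(1-ih_+)(n/2+iA)/\lambda_++i\kappa\zeta^*+n/2+\delta,\nonumber\\
\tilde G_{--}&=(1-ih_-)(n/2+iB)/\lambda_--i\kappa\zeta+n/2-\delta,\nonumber\\
\sigma_+\sigma_-\tilde G_{+-}&=(1-ih_+)\lambda_-\zeta-i\kappa(n/2+iB)+\lambda_-\varepsilon,\nonumber\\
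\sigma_+\sigma_-\tilde G_{-+}&=-(1-ih_-)\lambda_+\zeta^*-i\kappa(n/2+iA)+\lambda_+\varepsilon^* . \label{Eq:G}
\end{align}
It remains to impose Hermiticity and normalization. The diagonal entries are real when
\begin{equation}
A=\tfrac12nh_+-\lambda_+\kappa\zeta_r,\qquad B=\tfrac12nh_-+\lambda_-\kappa\zeta_r . \label{Eq:AB}
\end{equation}
The condition $\tilde G_{+-}=\tilde G_{-+}^*$ reads
\[
[I+i(yS-mI)]\zeta+\kappa(B-A)-S\varepsilon=i\kappa n .
\]
We insert Eqs.~(\ref{Eq:eps}) and (\ref{Eq:AB}) and define
\begin{equation}
J=I+\mu,\qquad F=yS+2\mu m,\qquad \eta=\frac FJ-m,\qquad N=1+\kappa^2+\eta^2 . \label{Eq:defs}
\end{equation}
The condition becomes $(1+i\eta)\zeta+\kappa^2\zeta_r=n\kappa(m+i)/J$, so that
\begin{equation}
\zeta=n\kappa(a+ib),\qquad a=\frac{m+\eta}{JN}=\frac{F}{J^2N},\qquad b=\frac1J-\eta a . \label{Eq:zeta}
\end{equation}
Every entry of $\rho$ is now a known multiple of $n$, and normalization fixes $n$. The steady state is therefore unique. It is positive because the
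OBEs are of Lindblad form and thus possess a positive steady state. In particular, $n>0$.

To obtain the fields, we substitute into $W'=-U\tilde Y/2$. The identity $hU=U\tilde h$ gives $\kappa U_{j\mp}=(k_j\mp m)U_{j\pm}$, where $k_3=k$
and $k_4=-k$. Each entry of $W$ therefore obeys a scalar equation. With $\ell$ as the independent variable, we obtain
\begin{align}
\frac{dW_{j\pm}}{d\ell}&=\left[-\frac{1+ih_\pm}{2\lambda_\pm}\pm i\kappa^2a+(k_j\mp m)(\pm a-ib)\right]W_{j\pm}, \label{Eq:W}\\
\frac{d\tau}{d\ell}&=2k(1-\tau^2)a=\frac{2(1-\tau^2)\,kF}{J^2N}, \label{Eq:tau}\\
\frac{dx}{d\ell}&=4+\frac{1+h_+^2}{\lambda_+}+\frac{1+h_-^2}{\lambda_-}+\frac{4\kappa^2}{J}-2(m+\eta)\frac{dm}{d\ell}. \label{Eq:x}
\end{align}
Equation (\ref{Eq:tau}) follows from Eq.~(\ref{Eq:moduli}) and the real part of the bracket in Eq.~(\ref{Eq:W}). Equation (\ref{Eq:x}) is the
normalization $\tr\tilde G+n=1$ multiplied by $2/n$. Its last term is never positive.

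All coefficients in Eqs.~(\ref{Eq:W})--(\ref{Eq:x}) depend only on $\ell$, $\tau$, and constants. Once the single real equation (\ref{Eq:tau}) is
solved, the optical depth and the four fields $\Omega=WV^\dagger$ follow by quadrature. Because $J\ge S$, the only unbounded term in
Eq.~(\ref{Eq:x}) is the one containing $1/\lambda_-$. Thus $0\le x<\infty$ corresponds to $0\le\ell<\lambda_-^0$.

Finally, $dF/d\ell=4\mu\kappa^2F/(J^2N)$, so $F$ keeps its initial sign or remains zero. Hence $\tau$ is monotonic, in the direction given by the
sign of
\begin{equation}
kF^0=S\left[\Delta_3^2-\Delta_4^2+\frac{k^2}{1+k^2}\left(I_3^0-I_4^0\right)\right]. \label{Eq:sign}
\end{equation}

\section{Results and discussions} \label{Sec:results}

We complete the solution for $kF=0$ in Section~\ref{Sec:balanced} and for $kF\ne0$ in Section~\ref{Sec:imbalanced}. Section~\ref{Sec:jump} locates
the phase jump, and Section~\ref{Sec:gain} gives conditions under which the probe is never attenuated. We apply these results to APM in
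Section~\ref{Sec:APM} and determine the least optical depth in Section~\ref{Sec:depth}. The numerical values in our examples are evaluations of
closed-form expressions.

Some examples use the \emph{low-saturation limit}, in which all four intensities are small but their ratios are arbitrary. Multiplying all
intensities by $\epsilon$ is equivalent to replacing $\mu$ by $\epsilon\mu$ and the first term of Eq.~(\ref{Eq:x}) by $4\epsilon$. The equations are
regular at $\epsilon=0$, so strict inequalities obtained in this limit also hold for all sufficiently small intensities.

\subsection{Balanced double-$\Lambda$ system ($kF=0$)} \label{Sec:balanced}

When $kF=0$, $\tau$ is constant and the two $\Lambda$ systems lose light at equal rates. By Eq.~(\ref{Eq:sign}), this can be arranged for any
incident fields and any $k$ by a choice of $y$. It also holds for all incident fields when $\Delta_3=\Delta_4$, and, in the low-saturation limit,
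when $\Delta_3=-\Delta_4$.

If $F=0$, then $a=0$ and $b=1/J$. If $k=0$, the terms containing $a$ and $b$ vanish. In both cases, with
\begin{equation}
u_\pm=\ln\frac{\lambda_\pm^0}{\lambda_\pm^0-\ell},\qquad u=\ln\frac{J^0}{J^0-2\ell},
\end{equation}
Eqs.~(\ref{Eq:W}) and (\ref{Eq:x}) integrate to
\begin{align}
W_{j\pm}&=W_{j\pm}^0\exp\left[-\tfrac12(1+ih_\pm)u_\pm-\tfrac i2(k_j\mp m)u\right], \label{Eq:Wbal}\\
x&=4\ell+(1+h_+^2)u_++(1+h_-^2)u_-+2\kappa^2u . \label{Eq:xbal}
\end{align}

\subsection{Imbalanced double-$\Lambda$ system ($kF\ne0$)} \label{Sec:imbalanced}

If $\tau^0=\pm1$, then $\tau$ is again constant and only the quadratures remain. Otherwise $m$ is strictly monotonic and can serve as the
independent variable. Equation (\ref{Eq:tau}) and $dJ/d\ell=-2$ give $dJ/dm=-J^2N/(\kappa^2F)$. Differentiating $\eta=F/J-m$, we obtain the Riccati
equation
\begin{equation}
\frac{d\eta}{dm}=\frac{1+\eta^2}{k^2-m^2}+\frac{2\mu(\eta+m)}{yS+2\mu m}. \label{Eq:Riccati}
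\end{equation}
The substitution $\eta=-(k^2-m^2)\psi^{-1}d\psi/dm$ makes it linear:
\begin{equation}
\frac{d^2\psi}{dm^2}+\left[\frac1{m-k}+\frac1{m+k}-\frac1{m-m_*}\right]\frac{d\psi}{dm}
+\left[\frac1{(k^2-m^2)^2}+\frac{m}{(m-m_*)(k^2-m^2)}\right]\psi=0, \label{Eq:Heun}
\end{equation}
where $m_*=-yS/(2\mu)$. For $m_*\ne\pm k$, this equation has four regular singular points. The exponents are $\pm i/(2k)$ at each of $m=\pm k$,
$0$ and $2$ at $m_*$, and $\pm1$ at infinity. It is therefore Heun's equation up to an elementary prefactor. For $m_*=\pm k$ it is of hypergeometric
type.

The incident fields fix $\eta^0$ and hence $\psi$, up to an irrelevant factor. Then $J=F/(m+\eta)$ and $\ell=(J^0-J)/2$ are known functions of
$m$, which solves Eq.~(\ref{Eq:tau}). In the low-saturation limit, Eq.~(\ref{Eq:Riccati}) separates and gives the elementary relation
\begin{equation}
\arctan\left(\frac{yS}{I}-k\tau\right)-\frac1k\,{\rm artanh}\,\tau={\rm const}.
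\end{equation}

As a check, let $\Omega_p$ and $\Omega_s$ be much weaker than the control fields. Then $\lambda_-^0$ is of second order, and only the terms
containing $1/\lambda_-$ contribute to Eqs.~(\ref{Eq:W}) and (\ref{Eq:x}). The entries $W_{j+}$ are constant. The entries $W_{j-}$, which form the
part of $(\Omega_p,\Omega_s)$ orthogonal to $(\Omega_c,\Omega_d)$, are multiplied by $\exp\{-x/[2(1-ih_-)]\}$. For $\Delta_3=0$ we have
$h_-=2\Delta_4|\Omega_c|^2/(|\Omega_c|^2+|\Omega_d|^2)$, and this is the steady-state solution of Ref.~\cite{Chen14}.

\subsection{Phase jump} \label{Sec:jump}

The probe is a sum of two components, $\Omega_p=p_++p_-$, where $p_\pm=W_{3\pm}V_{1\pm}^*$. The upper-left entry of the identity
$\Omega\,{\rm adj}M=(\det\Omega)\,{\rm adj}\,\Omega^\dagger$ is $\lambda_-p_++\lambda_+p_-=\Omega_d^*\det\Omega$. Hence
\begin{equation}
p_\pm=\pm\frac{\lambda_\pm\Omega_p-\Omega_d^*\det\Omega}{S}. \label{Eq:ppm}
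\end{equation}
A phase jump occurs when the probe passes through zero inside the medium \cite{Chen14}, which requires $|p_+|=|p_-|$. In the balanced system,
$|p_-/p_+|$ decreases strictly to zero. Equality is therefore reached at some $x>0$ if and only if $|p_-^0|>|p_+^0|>0$, and it is reached at
\begin{equation}
\ell_c=\frac{|p_-^0|^2-|p_+^0|^2}{|p_-^0|^2/\lambda_-^0-|p_+^0|^2/\lambda_+^0}.
\end{equation}
By Eq.~(\ref{Eq:Wbal}), the probe vanishes there exactly when $\arg(p_+^0/p_-^0)+(h_-u_--h_+u_+)/2+mu$ is an odd multiple of $\pi$. The critical
optical depth is given by Eq.~(\ref{Eq:xbal}) at $\ell=\ell_c$.

\subsection{Coherent light amplification} \label{Sec:gain}

Let $r=|\Omega_s^0/\Omega_p^0|^2$, and let $T=|\Omega_p/\Omega_p^0|^2$ be the probe transmission. Since $M_{11}=|\Omega_p|^2+|\Omega_s|^2$,
Eq.~(\ref{Eq:balance}) gives, at all intensities,
\begin{equation}
T\le1+r-\ell/|\Omega_p^0|^2 . \label{Eq:Tmax}
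\end{equation}

Now suppose that no driving field is applied, $\Omega_d^0=0$, while the other three incident fields are nonzero. The driving field is then
generated by FWM inside the medium. In this case $S>0$, $|\tau^0|<1$, and $p_\pm^0=\pm\lambda_\pm^0\Omega_p^0/S$. Equation (\ref{Eq:moduli}) gives
\begin{equation}
\left|\frac{p_\pm}{\Omega_p^0}\right|=\frac{f(\lambda_\pm^0)}{S}\sqrt{\frac{1\pm\tau}{1\pm\tau^0}},\qquad f(\lambda)=\sqrt{\lambda(\lambda-\ell)} .
\label{Eq:pmod}
\end{equation}
If $kF^0\ge0$, then $\tau\ge\tau^0$, and so $\sqrt T\ge[f(\lambda_+^0)-f(\lambda_-^0)]/S$. For $\lambda>\ell>0$, the derivative
$df/d\lambda=(\lambda-\ell/2)/f$ exceeds unity. We conclude that
\begin{equation}
1<T<1+r\quad\text{for all }x>0,\qquad\text{if }\Omega_d^0=0\text{ and }kF^0\ge0 . \label{Eq:gain}
\end{equation}
Under these conditions the probe is never attenuated, whatever the optical depth, even though the atoms scatter light.

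Let $\theta$ be the phase accumulated by $W_{3+}$, and hence by $p_+$. Under the same conditions $|p_-/p_+|\le\lambda_-^0/\lambda_+^0<1$, and the
accumulated probe phase $\phi$ satisfies
\begin{equation}
|\phi-\theta|\le\arcsin|p_-/p_+| . \label{Eq:phitheta}
\end{equation}

\subsection{All-optical phase modulation} \label{Sec:APM}

We compare the transmitted probe with the incident signal on and off, keeping all other settings fixed. A \emph{$\pi$ modulation} means that the
two output phases differ by $\pi$ modulo $2\pi$. We call it \emph{lossless} if the probe transmissions satisfy $T_{\rm on}\ge1$ and
$T_{\rm off}\ge1$.

We first bound what the first-order theory can achieve. There the output is linear in the weak fields,
$\Omega_p=t_p\Omega_p^0+t_s\Omega_s^0$. The medium is also passive, because the first-order OBEs give
$(|\Omega_p|^2+|\Omega_s|^2)'=-|\rho_{31}|^2-|\rho_{41}|^2$ for any detunings and any spatial profiles of the control fields. Hence
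$|t_p|^2+|t_s|^2\le1$. For outputs of opposite phase,
\[
\sqrt{T_{\rm on}}+\sqrt{T_{\rm off}}=|t_s|\sqrt r\le\sqrt{r(1-T_{\rm off})},
\]
and therefore
\begin{equation}
\min(T_{\rm on},T_{\rm off})\le\frac{r}{r+4}. \label{Eq:ceiling}
\end{equation}
This bound applies to every passive linear device. For equal inputs it is 20\% at any optical depth.

The nonlinear medium exceeds twice this value at the parameters $\alpha=100$ and $r=1$ of Ref.~\cite{Chen14}. We take the low-saturation limit
with $\Delta_3=-\Delta_4=k/2$, so that Eqs.~(\ref{Eq:Wbal}) and (\ref{Eq:xbal}) apply to both states. In units of $\Omega_p^0$, we choose
$\Omega_c^0=\Omega_d^0=\sqrt{0.6}$, and $\Omega_s^0=-1$ or $0$.

With the signal on, $\lambda_+^0=2$, $\lambda_-^0=1.2$, $\tau=0$, and $p_-=0$. Thus
\begin{equation}
T_{\rm on}=1-\ell/2>0.4,\qquad \phi_{\rm on}=-ku/2,\qquad x=u_++u_-+2k^2u .
\end{equation}
With the signal off, $S=1/\tau=\sqrt{2.44}$, $(\lambda_+^0,\lambda_-^0)\approx(1.881,0.319)$, and $(p_+^0,p_-^0)\approx(0.820,0.180)$. Because
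$p_+^0/\lambda_+^0<p_-^0/\lambda_-^0$, the difference $|p_+|-|p_-|$ increases with $\ell$ from its initial value $1/S$. Hence
$T_{\rm off}\ge1/2.44>0.4$. Both transmission bounds hold for every $k$.

At $k=0$ both phases vanish. Now let $k=6$. In the on state, $\ell=1.17$ gives $u\approx1.314$ and $x\approx99.2$, so $|\phi_{\rm on}|>3.94$ at
$x=100$. In the off state, $\ell<\lambda_-^0$ implies $u_+<0.186$ and $u<0.343$, and Eq.~(\ref{Eq:xbal}) at $x=100$ then implies $u_->5.2$. It
follows that $|\theta|=3[\tau u_++(1-\tau)u]<0.73$ and $|p_-/p_+|<0.018$, so $|\phi_{\rm off}|<0.75$. The phase difference at $k=6$ thus exceeds
$3.19$. By continuity, some $k\in(0,6)$ gives
\begin{equation}
|\phi_{\rm on}-\phi_{\rm off}|=\pi,\qquad T_{\rm on}>40\%,\qquad T_{\rm off}>40\%\qquad(\alpha=100,\ r=1).
\end{equation}

With a larger optical depth the loss can be removed entirely. Set $\Omega_d^0=0$ and $\Omega_c^0\neq0$. With the signal off, $\det\Omega=0$, so
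$T_{\rm off}=1$ and $\phi_{\rm off}=0$. With the signal on, Eq.~(\ref{Eq:gain}) gives $T_{\rm on}>1$ whenever $kF^0\ge0$. To see that the phase can
reach $\pi$, take $k=0$ and fix any $\ell\in(0,\lambda_-^0)$. Then $\theta=-yu_+/2$, and Eq.~(\ref{Eq:phitheta}) gives $|\phi_{\rm on}|>\pi$ once
$y>3\pi/u_+$. The corresponding optical depth is finite, and $|\phi_{\rm on}|$ equals $\pi$ at some smaller depth. Therefore \emph{a lossless $\pi$
modulation exists at a finite optical depth for any nonzero probe, coupling, and signal intensities.} It does not depend on the phase of the
signal, which is absent from $\lambda_\pm^0$, $\tau^0$, and $p_\pm^0$.

For an explicit case with $r=1$, take the low-saturation limit with $|\Omega_c^0/\Omega_p^0|^2=7/12$ and $\Delta_3=-\Delta_4=18.7$. In units of
$|\Omega_p^0|^2$ we have $\lambda_+^0=7/3$ and $\lambda_-^0=1/4$, and $\tau=7/25$. At $\ell=0.23$,
\[
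u_+\approx0.10377,\qquad u_-\approx2.5257,\qquad u\approx0.19609 .
\]
Equations (\ref{Eq:Wbal}), (\ref{Eq:xbal}), and (\ref{Eq:pmod}) give $|\theta|>3.18$, $x\approx797$, and $|p_-/p_+|<0.033$. A lossless $\pi$
modulation thus occurs at an optical depth below 800. Depths above 1000 have been obtained with cold atoms \cite{Hsiao14}. We do not claim that
either $r=1$ example is optimal.

\subsection{Minimum optical depth} \label{Sec:depth}

Let $\alpha_{\min}(r)$ be the infimum of the optical depths that allow a lossless $\pi$ modulation. The infimum is taken over both detunings and
over all incident fields with signal-to-probe ratio $r$. We show that
\begin{equation}
\alpha_{\min}(r)=\frac{16\pi^2}{r}\left[1+O(r^{1/4})\right]\qquad(r\to0). \label{Eq:main}
\end{equation}
In this limit $T_{\rm off}=1$ and $1\le T_{\rm on}<1+r$, so a weak signal reverses the sign of a much stronger probe and leaves its intensity almost
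unchanged.

We begin with estimates that hold for every lossless $\pi$ modulator. Applied to the off state, Eq.~(\ref{Eq:Tmax}) shows that $T_{\rm off}\ge1$
requires $\ell=0$, and hence $\det\Omega^0=\Omega_p^0\Omega_d^0=0$. Thus the choice $\Omega_d^0=0$ is necessary, and $\phi_{\rm off}=0$. Also
$\Omega_c^0\ne0$, since otherwise the on state would be dark as well.

In the on state, put $P=|\Omega_p^0|^2$ and $Q=I_3^0$. Since $Q\le\lambda_+^0\le Q+rP$ and $\lambda_+^0\lambda_-^0=rP(Q-P)$,
\begin{equation}
\ell<\lambda_-^0\le\frac{rP(Q-P)}{Q}\le\frac{rQ}{4}. \label{Eq:budget}
\end{equation}
Moreover $|W_{4+}|^2\le I_4\le rP$ by Eq.~(\ref{Eq:balance}), so Eq.~(\ref{Eq:moduli}) gives $1-\tau\le2rP/S$. Throughout the medium we therefore have
\begin{equation}
S,\ \lambda_+,\ |W_{3+}|^2=Q[1+O(r)],\qquad 1-\tau=O(r),\qquad |p_-|^2\le|W_{3-}|^2=P\,O(r^2), \label{Eq:est}
\end{equation}
with constants that do not depend on the intensities or detunings. At both ends of the medium $|\Omega_p|^2\ge P$, so the phases of $\Omega_p$ and
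$p_+$ agree there to $O(r)$. A $\pi$ modulation thus requires
\begin{equation}
|\theta(\alpha)|\ge\pi-O(r). \label{Eq:need}
\end{equation}
We will also use the following form of the phase equation, obtained from Eqs.~(\ref{Eq:zeta})--(\ref{Eq:tau}):
\begin{equation}
\frac{d\theta}{d\ell}=-\frac{h_+}{2\lambda_+}-\frac{k-m}{J}+\frac12\left(k+\frac{\eta}{1+\tau}\right)\frac{d\tau}{d\ell}. \label{Eq:theta}
\end{equation}
Here $\eta=[yS+m(\mu-I)]/(I+\mu)$, so $|\eta|\le D$, where $D=|y|+|k|$.

\emph{Lower bound for $kF\ge0$.} Let $|v_+\rangle$ be the ground state given by the first column of $V$. Positivity of $\rho$ gives
\[
4|W_{3+}|^2\theta'^2\le4|W_{3+}'|^2=|\langle3|\rho|v_+\rangle|^2\le\rho_{33}=-I_3' .
\]
Since $I_3=(I+S\tau)/2$ and $\tau$ does not decrease, the total decrease of $I_3$ is at most $\ell<rQ/4$. The Cauchy-Schwarz inequality and
Eq.~(\ref{Eq:est}) yield
\begin{equation}
\theta(\alpha)^2\le\alpha\int_0^\alpha\theta'^2\,dx\le\frac{\alpha r}{16}[1+O(r)] .
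\end{equation}
With Eq.~(\ref{Eq:need}), this gives $\alpha\ge(16\pi^2/r)[1-O(r)]$.

\emph{Lower bound for $kF<0$.} For small $r$ we have $I_3^0>I_4^0$, so Eq.~(\ref{Eq:sign}) requires $ky<0$. Then $|h_-|=|y|+|k|\tau\ge D\tau$.
Neither $I_3$ nor $I_4$ increases, and $dI_{3,4}/d\ell=-1\pm(S/2)\,d\tau/d\ell$, so $|d\tau/d\ell|\le2/S$. Bounding each term of
Eq.~(\ref{Eq:theta}) gives
\begin{equation}
|\theta|\le4D\ell/S . \label{Eq:caseB}
\end{equation}
Next, $\kappa\zeta_r=(nk/2)\,d\tau/d\ell$, so Eq.~(\ref{Eq:AB}) gives $|B|\ge nD(\tau/2-\lambda_-/S)\ge nD/4$ for small $r$. Positivity of $\rho$
requires $B^2/\lambda_-\le|\tilde Y_{--}|^2\le\tilde E_{--}\tilde G_{--}\le n$. Hence $n\le16\lambda_-^0/D^2$, and integration gives
$D^2\ell\le8\alpha\lambda_-^0$. With Eqs.~(\ref{Eq:budget}) and (\ref{Eq:caseB}), we obtain
\begin{equation}
\theta(\alpha)^2\le128\,\alpha\,(\lambda_-^0/S)^2\le8\alpha r^2[1+O(r)] .
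\end{equation}
This case requires $\alpha\ge[\pi^2/(8r^2)][1-O(r)]$, which exceeds $16\pi^2/r$ for small $r$. The lower bound in Eq.~(\ref{Eq:main}) is proved.

\emph{Attainment.} Choose
\begin{equation}
\Omega_d^0=0,\qquad Q=2P=r^{-7/4},\qquad \Delta_4=0,\qquad \Delta_3=K/r,\qquad K=4\pi+r^{1/4}.
\end{equation}
Then $y=k=K/r$ and $kF^0>0$, so $T_{\rm on}>1$ at every depth by Eq.~(\ref{Eq:gain}). The estimates (\ref{Eq:est}) apply, because they use only
$\Omega_d^0=0$. They give $h_-=k-m=O(1)$, $h_+=2k+O(1)$, and $\kappa^2=O(1/r)$. We follow the solution up to
\[
\ell=(1-r)\lambda_-^0=\frac{rQ}{4}[1+O(r)] .
\]
Since $\mu/Q=r^{1/4}[1+O(r)]/(2K^2)$, we have $J=Q[1+O(r^{1/4})]$ and
\[
\eta=\frac{k(S-\tau I)+m\mu}{J}=\frac{r^{-3/4}}{2K}\left[1+O(r^{1/4})\right].
\]
Therefore $0\le dm/d\ell\le2\kappa^2(m+\eta)/(J\eta^2)=O(r^{-1/2})/Q$, and $m$ changes in total by $O(r^{1/2})$. The three terms of
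Eq.~(\ref{Eq:theta}) integrate to $-K/4+O(r)$, $O(r)$, and $O(r^{1/2})$. By Eq.~(\ref{Eq:phitheta}),
\[
|\phi_{\rm on}|=\pi+r^{1/4}/4+O(r^{1/2}),
\]
which exceeds $\pi$ for small $r$. The first four terms of Eq.~(\ref{Eq:x}) integrate to $O(r^{-3/4})$, $K^2/r+O(1)$, $O(\ln r^{-1})$, and $O(1)$,
and the last term is not positive. The phase thus passes through $\pi$ in magnitude at a depth of at most $16\pi^2/r+O(r^{-3/4})$. This completes
the proof of Eq.~(\ref{Eq:main}).

In this optimal arrangement, the resonant signal pumps the atoms out of the dark state of the first $\Lambda$ system, so that the probe experiences
the dispersion of the detuned transition. The light shift of the bright state prevents unnecessary absorption of the signal, and FWM replenishes the
probe from the coupling field.

\emph{Fixed intensity.} The construction above uses large intensities, but avoiding them costs at most a factor of two. Fix any $Q>0$, however
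small, and take $\Omega_d^0=0$, $P=Q/4$, $\Delta_4=0$, and $\Delta_3=K/r$ with fixed $K>8\pi$. Now $\eta=O(1)$,
$\lambda_-^0=(3rQ/16)[1+O(r)]$, and $k-m^0=K/8+O(r)$. For $\ell\le(1-r)\lambda_-^0$, Eqs.~(\ref{Eq:theta}) and (\ref{Eq:x}) give
\begin{equation}
\theta=-\frac{k\ell}{Q}+\frac{m-m^0}{2}+O(r),\qquad x=-4k\theta+O(\ln r^{-1}).
\end{equation}
Because $m\le k$, at the end of this range $-\theta\ge3K/16-K/16-O(r)$, which exceeds $\pi$ by a fixed margin for small $r$. The probe phase therefore
reaches $-\pi$ at $x=4\pi K/r+O(\ln r^{-1})$, and $T_{\rm on}>1$ by Eq.~(\ref{Eq:gain}). Letting $K\to8\pi$ shows that a depth of $[32\pi^2+o(1)]/r$
suffices at any fixed intensity.

\section{Conclusion} \label{Sec:conclusion}

We have solved the steady-state Maxwell-Bloch equations of the symmetric double-$\Lambda$ medium for arbitrary incident fields and one-photon
detunings. The solution shows that the low transmission of double-$\Lambda$ phase modulators results from operating in the linear regime. When the
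probe and coupling fields are comparable, a signal of any strength can shift the probe phase by $\pi$ without attenuating the probe. For a weak
signal, the least optical depth that permits this is asymptotically $16\pi^2/r$.

These results concern classical continuous waves, equal transition strengths, and negligible ground-state dephasing. Reaching the steady state
involves optical pumping of the medium, so a small intensity ratio does not imply the few-photon operation demonstrated in Ref.~\cite{Liu16}. We
have not analyzed the switching transient or the quantum noise that accompanies the FWM gain.

\end{document}
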